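\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The classification of sparse modular grids}
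\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two sequences of weakly holomorphic modular forms make a modular grid if their matrices of Fourier coefficients are negative transposes of each other. Griffin, Jenkins, and Molnar proved that canonical bases in weights $k$ and $2-k$ have this property. We determine all grids in which the forms of one sequence have boundedly many polar terms, for any two cofinite Fuchsian groups with cusps, any two real weights, and any unitary multipliers. Up to finite rank, these grids come from the canonical one by Hecke correspondences and Bol's identity, subject to an explicit obstruction from cusp forms when the weights are equal and nonpositive. The classification fails if the number of polar terms may grow, however slowly.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

In his work on traces of singular moduli, Zagier \cite{Zagier} found sequences $(f_m)$ and $(g_n)$ of weakly holomorphic modular forms, of weights $1/2$ and $3/2$, for which
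\begin{equation}\label{duality}
c(f_m,n)=-c(g_n,m).
\end{equation}
Here $c(f,n)$ is the coefficient of $q^n=e(nz)=e^{2\pi inz}$ in $f$. His weights add up to $2$, but the same pattern occurs with other weights. Let $j_m=q^{-m}+O(q)$ be the usual polynomials in Klein's $j$-function. Then
\begin{align*}
j_1&=q^{-1}+196884q+21493760q^2+864299970q^3+\cdots,\\
\tfrac12j_2&=\tfrac12q^{-2}+21493760q+20245954698q^2+4252023300096q^3+\cdots,\\
\tfrac13j_3&=\tfrac13q^{-3}+864299970q+4252023300096q^2+3176440229850048q^3+\cdots.
\end{align*}
This array is symmetric, as Grunsky coefficients always are, so $f_m=j_m/m$ and $g_n=-j_n/n$ satisfy \eqref{duality} in weights $0$ and $0$.

Duality between weights $k$ and $2-k$ was first proven in many special cases; see for instance \cite{AKN,DJ,Zhang}. Griffin, Jenkins, and Molnar \cite[Theorem 1.1]{GJM} then proved it for the row-reduced canonical bases attached to any group commensurable with $\SL_2(\Z)$, any $k\in\frac12\Z$, and any multiplier of finite order. Their proof combines a constant term argument of Kaneko with Borcherds's form of Serre duality \cite{Borcherds}. They also showed that linear combinations, traces, and Hecke operators give new grids, and Clayton and Jenkins \cite{CJ} studied traces further in genus zero. Gannon \cite{Gannon} has proven duality for vector valued forms on the modular group with very general multipliers. There are versions for harmonic Maass forms \cite{CC,CL}, and a recent geometric treatment in genus one \cite{FJS}.

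In these works the weights and principal parts are chosen first, and duality is then verified. In this paper we treat \eqref{duality} as an equation in two unknown sequences, and we solve it.

By a \emph{type} $(\Gamma,k,\nu)$ we mean a cofinite Fuchsian group with a cusp at $\infty$, a real weight, and a unitary multiplier of that weight. After a dilation, $\infty$ has width one. We regard $\Gamma$ as a subgroup of the universal cover $\GG$ of $\PSL_2(\R)$, as in Section \ref{SecGroups}. The exponents at $\infty$ of the weakly holomorphic forms $M_k^!(\Gamma,\nu)$ lie in a coset $\Z^{(\nu)}$ of $\Z$. As in \cite{GJM}, $M_k^{(\infty)}$ denotes the forms with no poles away from $\infty$, and $\widehat M_k^{(\infty)}$ those which vanish at the other cusps. We write $S_k$ for cusp forms.

Fix two unrelated types $(\Gamma,k,\nu)$ and $(\Gamma',k',\nu')$. A \emph{modular grid} consists of forms
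\[
f_m\in M_k^!(\Gamma,\nu)\quad(0<m\in\Z^{(\nu')}),\qquad g_n\in M^!_{k'}(\Gamma',\nu')\quad(0<n\in\Z^{(\nu)})
\]
such that, for some $N_0$, equation \eqref{duality} holds whenever $m,n>N_0$. Poles are allowed at every cusp, and some of the forms may be zero. The grid is \emph{degenerate} if both sequences span finite-dimensional spaces. It is \emph{sparse} if the number of nonzero terms in the principal parts of $f_m$ is bounded independently of $m$. Sparsity says nothing about the orders or the coefficients of these terms, and nothing about $g_n$. Zagier's grid is sparse, as are the canonical grids of \cite{GJM} and the grids derived from them there.

A \emph{correspondence} is a function $\Lambda:\GG\to\C$, supported on finitely many cosets $\Gamma\alpha$, with
\[
\Lambda(\gamma\alpha\gamma')=\nu(\gamma)\Lambda(\alpha)\ov{\nu'(\gamma')}\qquad(\gamma\in\Gamma,\ \gamma'\in\Gamma').
\]
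Let $\T$ be the space of correspondences. Each gives a Hecke operator
\[
M^!_{2-k}(\Gamma,\ov\nu)\to M^!_{2-k}(\Gamma',\nu'),\qquad G|\Lambda=\sum_{\alpha\in\Gamma\backslash\GG}\Lambda(\alpha)\,G|_{2-k}\alpha,
\]
and $\Lambda^t(\alpha)=\Lambda(\alpha^{-1})$ is a correspondence for the two types in the opposite order. Put
\[
\T_{k,k'}=\begin{cases}
\T&\text{if $k+k'=2$ or $k=k'\in\Z_{\ge2}$,}\\
\T^0&\text{if $k=k'\in\Z_{\le0}$,}\\
\{0\}&\text{otherwise,}
\end{cases}
\]
where $\T^0$ consists of the $\Lambda\in\T$ with $S_{2-k}(\Gamma,\ov\nu)|\Lambda=0$ and $S_{2-k}(\Gamma',\ov{\nu'})|\Lambda^t=0$. Let $G_n=q^{-n}+\cdots$ be the row-reduced basis of $\widehat M^{(\infty)}_{2-k}(\Gamma,\ov\nu)$, with $G_n=0$ for the finitely many missing $n>0$. Finally, let $D=\frac1{2\pi i}\frac d{dz}$ and $\ell=(k+k')/2$. Our main theorem is the following.

\begin{theorem}\label{ThmMain}
Let $(\Gamma,k,\nu)$ and $(\Gamma',k',\nu')$ be any two types.
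\begin{enumerate}
\item For every $\Lambda\in\T_{k,k'}$ there is a sparse grid, satisfying \eqref{duality} for all $m,n>0$, with
\[
g_n=D^{\ell-1}(G_n|\Lambda).
\]
\item Every sparse grid is the sum of a degenerate grid and the grid of exactly one $\Lambda\in\T_{k,k'}$.
\end{enumerate}
\end{theorem}

For integers $\ell\le0$ the formula means $D^{1-\ell}g_n=G_n|\Lambda$, and the grid of $\Lambda=0$ is zero. The forms $f_m$ are given in \eqref{fm}. The canonical grid of \cite{GJM} is the case $(\Gamma',k',\nu')=(\Gamma,2-k,\ov\nu)$ with $\Lambda$ equal to $\nu$ on $\Gamma$ and zero elsewhere. Its finitely many nonpositive indices are included in Proposition \ref{PropDual}. When $\ell\ge1$, part (1) follows the method of \cite{GJM} closely. The substance of the theorem is part (2), together with the exact condition in nonpositive weight.

\begin{corollary}\label{CorWeights}
If a nondegenerate sparse grid exists, then $k+k'=2$ or $k=k'\in\Z$, and $\Gamma'$ is commensurable with a conjugate of $\Gamma$. Moreover, $\Gamma$ is arithmetic if and only if the sparse grids for the types $(\Gamma,0,1)$ and $(\Gamma,2,1)$ form an infinite-dimensional space modulo degenerate grids.
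\end{corollary}

\begin{example}
For the modular group with trivial multipliers, $\T$ is spanned by the classical operators $T_M$. In weights $(0,0)$ there is no obstruction, and $T_1$ gives the grid displayed above. In weights $(-10,-10)$, a combination $\sum\lambda_MT_M$ of the weight $12$ operators gives a grid exactly when $\sum\lambda_M\tau(M)=0$. Gross and Zagier impose the same condition on higher Green's functions \cite[\S V.4]{GZ}.
\end{example}

One would like to remove the word ``sparse'' from Theorem \ref{ThmMain}. This is impossible, and boundedness cannot be replaced by any rate of growth. Any two forms $f$ and $g$ give the \emph{product grid} $f_m=c(g,m)f$, $g_n=-c(f,n)g$, as in \cite[Section 6]{GJM}.

\begin{theorem}\label{ThmSharp}
Let $(\Gamma,k,\nu)$ and $(\Gamma',k',\nu')$ be any two types.
\begin{enumerate}
\item In indices above $N_0$, and up to adding constants to its forms, every grid is a sum of product grids in which each index receives finitely many nonzero contributions.
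\item If $\omega(m)\ge0$ tends to infinity, then there is a nondegenerate grid, with poles only at $\infty$, in which each $f_m$ has at most $\omega(m)$ polar terms.
\end{enumerate}
\end{theorem}

Theorem \ref{ThmMain} also characterizes the operators of Hecke and Bol by the shape of their action on coefficients.

\begin{corollary}\label{CorOps}
Let $L:\widehat M^{(\infty)}_{2-k}(\Gamma,\ov\nu)\to M^!_{k'}(\Gamma',\nu')$ be a linear map of infinite rank. Suppose there is an $R$ such that, for each $m>0$, the functional $G\mapsto c(LG,m)$ is a linear combination of at most $R$ Fourier coefficients of positive index, taken at any cusps. Then for some nonzero $\Lambda\in\T_{k,k'}$ the forms $LG_n-D^{\ell-1}(G_n|\Lambda)$ span a finite-dimensional space. In particular, $L$ preserves the weight if $k\notin\Z$.
\end{corollary}

Diamantis, Lee, and Rolen \cite{DLR} have constructed analogues of Bol's operator in half-integral weight. By Corollary \ref{CorOps}, no such operator of infinite rank on $\widehat M^{(\infty)}_{2-k}$ can act term by term, whatever the target group and multiplier.

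The proof of Theorem \ref{ThmMain}(2) computes both sides of \eqref{duality} as $m\to\infty$ with $n$ fixed. The circle method handles the right side, and duality for the canonical bases lets it handle the left side too (Section \ref{SecAsymp}). Comparing the two expansions to all orders determines the poles of $g_n$, and Bessel's equation forces $(k-1)^2=(k'-1)^2$ (Section \ref{SecPoles}). In Section \ref{SecClass} we show that these poles are described by a correspondence.

\section{Fuchsian groups and cusps}\label{SecGroups}

In this section we fix our conventions for real weight, and we describe the singularities of a form on the real line.

\subsection{Multipliers}
An element of $\GG$ is a transformation $\alpha\in\PSL_2(\R)$ together with a branch of $\log\alpha'(z)$ on $\HH$, and branches compose by the chain rule. Set $f|_k\alpha=f(\alpha z)\exp(\frac k2\log\alpha'(z))$. The center is generated by $Z=(\mathrm{id},2\pi i)$, which acts by $e^{\pi ik}$. We identify a Fuchsian group with its preimage in $\GG$. A unitary multiplier of weight $k$ is then a unitary character $\nu$ of $\Gamma$ with $\nu(Z)=e^{\pi ik}$, and modularity means $f|_k\gamma=\nu(\gamma)f$. We write $i^a=e^{\pi ia/2}$. For integers $r\ge0$, Bol's identity \cite{Bol} states that
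\[
D^r(f|_{1-r}\alpha)=(D^rf)|_{1+r}\alpha .
\]

Let $\beta_{a,b}$ be the map $z\mapsto az+b$, with the real branch of $\log a$. For $x,y\in\R$ and $u>0$, let
\[
\alpha(x,y,u):z\mapsto y-\frac u{z-x},\qquad \log\alpha'(z)=\log u-2\log(z-x),
\]
with the principal logarithm. Call the set of these elements $\Omega$. The elements which move $\infty$ form the disjoint union of the sets $Z^b\Omega$, where $Z^b\Omega$ is given by $2\pi(b-1)<\im\log\alpha'<2\pi b$. The chain rule gives
\begin{equation}\label{inverse}
\alpha(x,y,u)^{-1}=Z\,\alpha(y,x,u).
\end{equation}

\subsection{Expansions at cusps}
Let $\rho$ run over representatives for the cusps of $\Gamma$. Choose $\sigma_\rho\in\GG$ with $\sigma_\rho^{-1}\Gamma_\rho\sigma_\rho=\langle Z,\beta_{1,1}\rangle$ and $\sigma_\infty=1$. A holomorphic modular function $f$ on $\HH$ lies in $M_k^!(\Gamma,\nu)$ if each expansion
\[
f|_k\sigma_\rho=\sum_{n\in\Z_\rho^{(\nu)}}c_\rho(f,n)q^n
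\]
has finitely many \emph{polar terms}, that is, nonzero terms with $n<0$. Here $\Z^{(\nu)}_\rho=-\Z^{(\ov\nu)}_\rho$ is a coset of $\Z$. Recall that if $k\le0$, a form with no poles is constant.

\begin{lemma}\label{LemFinite}
If $f\in M_k^!(\Gamma,\nu)$ and $c(f,n)=0$ for all large $n$, then $f$ is constant.
\end{lemma}
\begin{proof}
The function $f$ is entire. Modularity under an element moving $\infty$ shows that for large $z$, both $f$ and $f'$ are $z^{-k}$ times convergent power series in $1/z$. A nonzero function of this kind can neither grow nor decay exponentially as $z\to i\infty$. If $f'$ were nonzero, it would do one or the other.
\end{proof}

\subsection{Singular terms}
Let $x\in\R$ be equivalent to $\rho$. There is $\gamma\in\Gamma$ with $\sigma_\rho^{-1}\gamma=\alpha(x,b,r_x)$, where $r_x$ depends only on $x$. The horoball $B_x=\{\im\sigma_\rho^{-1}\gamma z>1\}$ has diameter $r_x$. By Shimizu's lemma these horoballs are disjoint from each other and from $\{\im z>1\}$. Hence $r_x\le1$, and for each $\delta>0$ only finitely many $x$ modulo $1$ have $r_x>\delta$.

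For $t>0$ put
\[
W^k_{x,t}(z)=\sqrt2\,t^{k/2-1/4}\,(-i(z-x))^{-k}\,e\Big(\frac t{z-x}\Big).
\]
Then for $j>0$ we have
\begin{equation}\label{slashq}
q^{-j}|_k\alpha(x,y,u)=2^{-1/2}i^{-k}u^{1/4}j^{1/4-k/2}e(-jy)\,W^k_{x,ju}.
\end{equation}
Since $f=\ov\nu(\gamma)(f|_k\sigma_\rho)|_k\alpha(x,b,r_x)$, the polar terms at $\rho$ give \emph{singular terms} $f[x,t]W^k_{x,t}$ of $f$ at $x$, where
\begin{equation}\label{bracket}
f[x,jr_x]=2^{-1/2}i^{-k}\ov\nu(\gamma)r_x^{1/4}j^{1/4-k/2}e(-jb)\,c_\rho(f,-j).
\end{equation}
We put $f[x,t]=0$ for all other $x\in\R$ and $t>0$. These numbers are characterized by the fact that $f-\sum_tf[x,t]W^k_{x,t}$ has polynomial growth as $z\to x$ vertically. So they do not depend on the group, and slashing by any $\alpha$ carries the singular terms of $f$ at $x$ to those of $f|_k\alpha$ at $\alpha^{-1}x$, if this point is finite. In particular $f[x,t]e(-nx)$ has period $1$ in $x$ for $n\in\Z^{(\nu)}$.

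Let $T(f)$ be the largest $t$ for which some $f[x,t]$ is nonzero, or $0$ if there is none. Up to factors depending only on $\Gamma$, it is the largest order of a pole of $f$.

\section{The residue pairing and canonical bases}\label{SecBases}

We need the theorem of \cite{GJM} for every type, with poles at every cusp. The ideas in this section are those of \cite{Borcherds,GJM}. For families of formal expansions at the cusps, with exponents bounded below and lying in $\Z^{(\nu)}_\rho$ and $\Z^{(\ov\nu)}_\rho$ respectively, put
\[
\{\mathbf f,\mathbf g\}=\sum_\rho\sum_nc_\rho(\mathbf f,n)c_\rho(\mathbf g,-n).
\]
If $f\in M_k^!(\Gamma,\nu)$ and $g\in M_{2-k}^!(\Gamma,\ov\nu)$, then $\{f,g\}=0$, by the residue theorem for $fg\,dz$.

\begin{lemma}\label{LemSerre}
Let $\mathbf f$ be a formal family and let $N_\rho\in\R$. There is $f\in M_k^!(\Gamma,\nu)$ agreeing with $\mathbf f$ in all exponents below $N_\rho$ at each $\rho$ if and only if $\{\mathbf f,g\}=0$ for every $g\in M^!_{2-k}(\Gamma,\ov\nu)$ whose exponents at each $\rho$ exceed $-N_\rho$.
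\end{lemma}
\begin{proof}
Local forms of type $(\Gamma,k,\nu)$ with exponents at least $N_\rho$ make a line bundle $\mathcal L$ on the compactification of $\Gamma\backslash\HH$. Local forms of type $(\Gamma,2-k,\ov\nu)$ with exponents above $-N_\rho$ make a line bundle $\mathcal L'$. We claim that $(f,g)\mapsto fg\,dz$ identifies $\mathcal L\otimes\mathcal L'$ with the canonical bundle. At a cusp, the least permitted exponents add up to $1$, as required. At a point with stabilizer of order $r$ and disc coordinate $\zeta$, local generators vanish to orders $0\le a,b<r$ with $r\mid a+b+1$. Their product is therefore a unit times $d(\zeta^r)$. This proves the claim. The obstruction to finding $f$ lies in $H^1(\mathcal L)$, which by Serre duality is dual to $H^0(\mathcal L')$ under the sum of residues.
\end{proof}

These bundles have finite-dimensional spaces of sections, and none in negative degree. In particular there is no obstruction if $N_\infty$ is very negative and the other $N_\rho$ are $0$. Let $I$ be the set of $m$ for which $q^{-m}$ is the leading term of an element of $M_k^{(\infty)}(\Gamma,\nu)$. It follows that $I$ is bounded below and contains every large $m\in\Z^{(\ov\nu)}$, and that all principal parts away from $\infty$ occur in $M_k^!(\Gamma,\nu)$. Put
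\[
\calI=\{(\infty,m):m\in I\}\cup\{(\rho,m):\rho\ne\infty,\ 0<m\in\Z^{(\ov\nu)}_\rho\},\qquad J=\Z^{(\nu)}\setminus(-I).
\]
Row reduction gives a basis $(F_{\rho,m})_{(\rho,m)\in\calI}$ of $M_k^!(\Gamma,\nu)$ dual to the functionals $f\mapsto c_\rho(f,-m)$. The $F_{\infty,m}$ are the row-reduced basis of $M_k^{(\infty)}(\Gamma,\nu)$.

\begin{proposition}\label{PropDual}
The row-reduced basis $(G_n)$ of $\widehat M^{(\infty)}_{2-k}(\Gamma,\ov\nu)$ is indexed by $J$, and
\[
G_n|_{2-k}\sigma_\rho=\delta_{\rho,\infty}\,q^{-n}-\sum_{m:\,(\rho,m)\in\calI}c(F_{\rho,m},n)q^m .
\]
\end{proposition}
\begin{proof}
The formal family on the right pairs to zero with every $F_{\rho,m}$. By Lemma \ref{LemSerre}, for each $N$ it agrees below $N$ with a modular form. These forms coincide for large $N$, so the family is itself a form $G_n\in\widehat M^{(\infty)}_{2-k}(\Gamma,\ov\nu)$. Its leading term is $q^{-n}$, because $c(F_{\infty,m},n)=0$ for $m<-n$. The $G_n$ are row-reduced because $I$ and $-J$ are disjoint. Finally, any $G\in\widehat M^{(\infty)}_{2-k}(\Gamma,\ov\nu)$ may be reduced against the $G_n$ until its exponents at $\infty$ lie in $I$. Then $c(G,m)=\{F_{\infty,m},G\}=0$ for all $m\in I$, so $G=0$.
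\end{proof}

Set $F_{\rho,m}=0$ and $G_n=0$ for the positive indices not yet used. Then
\begin{equation}\label{candual}
c(F_{\rho,m},n)=-c_\rho(G_n,m)\qquad\text{for all }m,n>0,
\end{equation}
since both sides vanish in the new cases. Apart from $q^{-m}$ and $q^{-n}$, the polar terms of $F_{\rho,m}$ and $G_n$ have bounded order. If $k\le0$, the only possible $F_{\infty,m}$ with $m\le0$ is the constant $1$, so $G_n=q^{-n}+o(1)$ for all $n>0$.

\section{Construction of grids}\label{SecConstr}

We now prove Theorem \ref{ThmSharp} and the existence part of Theorem \ref{ThmMain}.

\subsection{Product grids}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
(1) Consider the matrix $(c(f_m,n))_{m,n>N_0}$, and suppose $a=c(f_{m_0},n_0)\ne0$. Subtracting the product grid of $f_{m_0}$ and $-g_{n_0}/a$ clears row $m_0$ and column $n_0$. It contributes nothing in an index whose row or column was already zero. Repeat, clearing alternately the first nonzero row and the first nonzero column. Each row and column is cleared after finitely many steps, and Lemma \ref{LemFinite} shows that the form then remaining is constant.

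(2) Finitely many linear conditions cut out an infinite-dimensional subspace of $M^{(\infty)}_k$. So we may choose $f^{(1)},f^{(2)},\dots\in M_k^{(\infty)}(\Gamma,\nu)$, with poles of strictly increasing order, such that $c(f^{(i)},n)=0$ for $0<n\le i$. Choose $M_i\ge i$ so that for $m>M_i$, the number $\omega(m)$ exceeds the total number of polar terms of $f^{(1)},\dots,f^{(i)}$. Choose nonconstant $g^{(i)}\in M_{k'}^{(\infty)}(\Gamma',\nu')$ with $c(g^{(i)},m)=0$ for $0<m\le M_i$. The finite sums
\begin{equation}\label{products}
f_m=\sum_ic(g^{(i)},m)f^{(i)},\qquad g_n=-\sum_ic(f^{(i)},n)g^{(i)}
\end{equation}
form a grid in which $f_m$ has at most $\omega(m)$ polar terms. By Lemma \ref{LemFinite} each $f^{(i)}$ occurs in some $f_m$, so the poles of the $f_m$ have unbounded order.
\end{proof}

\begin{lemma}\label{LemDeg}
If the $g_n$ in a grid have poles of bounded order, then the grid is degenerate. For large $m$ and $n$ it is given, up to constants, by \eqref{products} with finitely many forms $f^{(i)}\in M_k^!(\Gamma,\nu)$ and $g^{(i)}\in M^!_{k'}(\Gamma',\nu')$.
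\end{lemma}
\begin{proof}
The matrix above has finite rank, and each step of the elimination lowers the rank.
\end{proof}

\subsection{Grids from correspondences}
Let $\Lambda\in\T$. The group $\Gamma'$ permutes the finitely many cosets $\Gamma\alpha$ in the support. So $\Gamma'\cap\alpha^{-1}\Gamma\alpha$ has finite index in $\Gamma'$, and by comparing covolumes also in $\alpha^{-1}\Gamma\alpha$. Thus $\alpha$ carries the cusps of $\Gamma'$ onto those of $\Gamma$, the operator $G\mapsto G|\Lambda$ preserves weak holomorphy and cuspidality, and $\Lambda^t$ is a correspondence. Each coset in the support has a representative $\sigma_\rho\beta_{a,b}$. Summing over these, put
\begin{equation}\label{fm}
f_m=m^{\ell-1}\sum\Lambda(\sigma_\rho\beta_{a,b})\,a^{1-k/2}e(mb/a)\,F_{\rho,m/a}.
\end{equation}

Suppose for the moment that $k=k'\in\Z_{\le0}$ and $n>0$. Then $G_n|\Lambda$ has no constant term at any cusp. Let $\mathbf p_n$ be the family obtained by applying $D^{k-1}$ termwise to its principal parts.

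\begin{lemma}\label{LemAdj}
For $\Phi\in S_{2-k}(\Gamma',\ov{\nu'})$ we have $\{\mathbf p_n,\Phi\}=(-n)^{k-1}c(\Phi|\Lambda^t,n)$.
\end{lemma}
\begin{proof}
Let $\rho$ be a cusp of $\Gamma'$, with scaling element $\sigma'_\rho$, and write $\Lambda_\rho(a,b)=\Lambda(\beta_{a,b}\sigma_\rho'^{-1})$. The only polar term of $G_n$ is $q^{-n}$. So the component of $\mathbf p_n$ at $\rho$ is
\[
(-n)^{k-1}\sum_a\sum_{b\bmod1}\Lambda_\rho(a,b)a^{k/2}e(-nb)q^{-an}.
\]
The cosets $\alpha\Gamma'$ in the support are represented by $\beta_{a,b}\sigma_\rho'^{-1}$ with $b$ taken modulo $a$, so
\[
c(\Phi|\Lambda^t,n)=\sum_{\rho,a}\frac1a\sum_{b\bmod a}\Lambda_\rho(a,b)a^{k/2}e(-nb)c_\rho(\Phi,an).
\]
As a function of $b$, the summand has discrete support and periods $1$ and $a$. We may therefore replace $\frac1a\sum_{b\bmod a}$ by $\sum_{b\bmod1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(1)]
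The forms \eqref{fm} have boundedly many polar terms, and \eqref{candual} gives
\[
c(f_m,n)=-m^{\ell-1}c(G_n|\Lambda,m)\qquad(m,n>0).
\]
It remains to see that $g_n$ exists in $M^!_{k'}(\Gamma',\nu')$. This is clear if $\ell=1$, and it follows from Bol's identity if $k=k'\ge2$.

Let $k=k'\le0$ and $\Lambda\in\T^0$. By Lemmas \ref{LemAdj} and \ref{LemSerre}, some $g_n\in M_k^!(\Gamma',\nu')$ has principal parts $\mathbf p_n$. Then $\Phi=G_n|\Lambda-D^{1-k}g_n$ is a cusp form, and we must show that it vanishes.

Define the Petersson product of a weakly holomorphic form with a cusp form by truncating along closed horocycles. Polar terms integrate to zero along these, so the limit exists however the truncation heights tend to infinity. The usual change of variables on subgroups of finite index therefore gives $\langle G|\Lambda,\Phi\rangle=\langle G,\Phi|\ov{\Lambda^t}\rangle$ for all $G\in M^!_{2-k}(\Gamma,\ov\nu)$. Taking $G$ cuspidal shows that $\Phi|\ov{\Lambda^t}=0$, and hence $\langle G_n|\Lambda,\Phi\rangle=0$.

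Also $\langle D^{1-k}g_n,\Phi\rangle=0$, by an argument of Bruinier, Ono, and Rhoades \cite{BOR}. Indeed, $D^{1-k}$ is a multiple of an iterated Maass raising operator. So with $v=\im z$, the form $D^{1-k}g_n$ is a multiple of $v^k\partial_z(v^{-k}g^*)$, where $g^*$ is $g_n$ raised to weight $-k$. The integrand is then a multiple of $d(v^{-k}g^*\ov\Phi\,d\ov z)$, and the boundary integrals decay exponentially. We conclude that $\langle\Phi,\Phi\rangle=0$.
\end{proof}

\section{Asymptotics of coefficients}\label{SecAsymp}

In this section we estimate a Fourier coefficient when either its index or the order of the pole is large. Put $\theta=\frac k2-\frac34$ and $\theta'=\frac{k'}2-\frac34$, and let
\[
\psi_k(w)=\sqrt{2\pi w}\,I_{k-1}(w),\qquad \mu_k=(k-1)^2-\tfrac14 .
\]
We use the following properties of the Bessel function \cite{Watson}:
\begin{equation}\label{bessel}
\psi_k''=(1+\mu_kw^{-2})\psi_k,\qquad \psi_k(w)\sim e^w\Big(1-\frac{\mu_k}{2w}+\cdots\Big),\qquad \psi_k-\psi_{2-k}=O(e^{-w}).
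\end{equation}
The asymptotic series is valid in a sector about the positive axis, so it may be differentiated. We also use the following consequence of Vandermonde's determinant. For fixed distinct $x_1,\dots,x_r\in[0,1)$, uniformly in $n\in\R$ and $a_i\in\C$,
\begin{equation}\label{vander}
\max_{0\le h<r}\Big|\sum_ia_ie(-(n+h)x_i)\Big|\asymp\max_i|a_i|.
\end{equation}
Here and below, $h$ is an integer. The first lemma is a crude form of the circle method; compare \cite{Lehner}.

\begin{lemma}\label{LemCircle}
Fix $f\in M_k^!(\Gamma,\nu)$ and $\eps>0$. As $n\to\infty$,
\[
c(f,n)=n^\theta\sum_{x\bmod1}\sum_{t>\eps}f[x,t]e(-nx)\psi_k(4\pi\sqrt{nt})+O\big(e^{4\pi\sqrt{2\eps n}}\big).
\]
\end{lemma}
\begin{proof}
Fix $x_0\in\R$ which is not a cusp, and let $v=\sqrt{\eps/n}$. We integrate $f(z)e(-nz)$ from $x_0+iv$ to $x_0+1+iv$. Let $f^*$ be the sum of the finitely many singular terms with $x_0<x<x_0+1$ and $t>\eps$. On the segment, each of them is $O(v^{-C})$ outside its own horoball. Outside all horoballs, $v^{k/2}|f|$ is bounded, by compactness. Inside $B_x$ we have $1<\im\sigma_\rho^{-1}\gamma z\le r_x/v$. So the expansion at $x$, with its terms having $t>\eps$ removed, is $O(v^{-C}e^{2\pi\eps/v})$ uniformly in $x$. For small $v$, the segment meets no $B_x$ with $x\notin(x_0,x_0+1)$ which carries such a term. Hence $f-f^*$ contributes $O(v^{-C}e^{4\pi\sqrt{\eps n}})$.

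For each term of $f^*$, extend the segment by vertical rays going down from its ends. This changes the integral by $O(e^{2\pi nv})$. By Hankel's formula, the integral of $(-i(z-x))^{-k}e(t/(z-x)-nz)$ over the new contour is
\[
2\pi e(-nx)(n/t)^{(k-1)/2}I_{k-1}(4\pi\sqrt{nt}).\qedhere
\]
\end{proof}

\begin{lemma}\label{LemGrowth}
There is an $H_0$, depending only on the group, such that every $f$ with a pole satisfies $\max_{0\le h<H_0}|c(f,n+h)|\asymp_f n^\theta e^{4\pi\sqrt{T(f)n}}$ as $n\to\infty$.
\end{lemma}
\begin{proof}
If $f[x,T(f)]\ne0$, then $r_x$ is maximal in the orbit of $x$. Let $H_0$ be the number of points modulo $1$ with this maximality property, and apply Lemma \ref{LemCircle} and \eqref{vander}.
\end{proof}

\begin{lemma}\label{LemPole}
Fix $\delta>0$, and fix $n$ large in terms of $\delta$. As $j\to\infty$ in $\Z_\rho^{(\ov\nu)}$,
\[
c(F_{\rho,j},n)=n^\theta\sum_{y}F_{\rho,j}[y,jr_y]e(-ny)\psi_k(4\pi\sqrt{njr_y})+O\big(e^{4\pi\sqrt{2\delta nj}}\big),
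\]
where $y$ runs over the points of $[0,1)$ equivalent to $\rho$ with $r_y>\delta$.
\end{lemma}
\begin{proof}
Use \eqref{candual}, and apply Lemma \ref{LemCircle} to $G=G_n|_{2-k}\sigma_\rho$ with $\eps=\delta n$. Since $n$ is large, only the polar term $q^{-n}$ produces singular terms with $t>\delta n$. The equations $\sigma_\rho^{-1}\gamma=\alpha(y,b,r_y)$ match their locations $b$ modulo $1$ with the points $y$ in the sum. By \eqref{inverse}, $G=\ov\nu(\gamma)G_n|_{2-k}Z\alpha(b,y,r_y)$. So \eqref{slashq} gives
\[
G[b,nr_y]=2^{-1/2}i^{2-k}\ov\nu(\gamma)r_y^{1/4}n^\theta e(-ny).
\]
Comparing with \eqref{bracket}, we find $j^{1/4-k/2}G[b,nr_y]e(-jb)=-n^\theta F_{\rho,j}[y,jr_y]e(-ny)$. Finally, \eqref{bessel} lets us replace $\psi_{2-k}$ by $\psi_k$.
\end{proof}

\section{The poles of a sparse grid}\label{SecPoles}

This section contains the main step of the proof.

\begin{proposition}\label{PropPoles}
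For each sparse grid there is a unique function $\lambda(x,y,u)$ on $[0,1)^2\times(0,\infty)$ with the following property. For every $\eps>0$, only finitely many points of its support have $u>\eps$, and
\begin{equation}\label{gpoles}
g_n[x,un]=n^\theta\sum_y\lambda(x,y,u)e(-ny)\qquad\text{for all $x$, all $u>\eps$, and all $n>n_0(\eps)$.}
\end{equation}
Moreover, for each $y$ and $u$,
\begin{equation}\label{fpoles}
f_m[y,um]=-m^{\theta'}\sum_x\lambda(x,y,u)e(-mx)+o(m^{\theta'})\qquad\text{as }m\to\infty .
\end{equation}
If $\lambda(x,y,u)\ne0$, then $y$ is a cusp of $\Gamma$, the ratio $u/r_y$ is rational, and $k'\in\{k,2-k\}$. The grid is degenerate if and only if $\lambda=0$.
\end{proposition}

The polar terms of $f_m$ may vary erratically with $m$, and their contributions may nearly cancel. To handle this, we fix a nonprincipal ultrafilter on the set of indices $m$. \emph{In this section, limits in $m$ and the symbols $O$, $o$, $\asymp$, $\gg$ refer to this ultrafilter.} Thus every real sequence has a limit in $[-\infty,\infty]$, and a sequence with finitely many values may be treated as constant. The index $n$ is held fixed in each estimate, and implied constants may depend on it. When $n$ is present we write $s=\sqrt n$.

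\subsection{Exponential sums}
Let $\calE$ be the space of finite sums
\[
\phi(n)=\sum_{y\in[0,1)}\sum_{\xi\in\R}e(-ny)P_{y,\xi}(s)e^{\xi s},
\]
where the $P_{y,\xi}$ are polynomials. If they are not all zero, then $\phi(n)\ne0$ on a set of large $n$ with bounded gaps. To see this, divide by the fastest growing function $s^pe^{\xi s}$ which occurs, and apply \eqref{vander}.

Let $K>0$ and $\eta\in\R$ depend on $m$. A \emph{block of scale $(K,\eta)$} is a function of $m$ and $n$ of the form $Ke^{s\eta}(\phi(n)+o(1))$, where the \emph{profile} $\phi$ is independent of $m$ and is nonzero for infinitely many $n$. Blocks of scales $(K_b,\eta_b)$ are \emph{separated} if $|\eta_b-\eta_{b'}|\to\infty$ for $b\neq b'$.

\begin{lemma}\label{LemDom}
Among finitely many blocks there is a dominant one, whose scale $(K,\eta)$ has the following property for all large $n$. Every $K_be^{s\eta_b}$ is $O(Ke^{s\eta})$, and it is $o(Ke^{s\eta})$ if $|\eta_b-\eta|\to\infty$. Consequently, if the blocks are separated and have sum $\Psi(n)$, there are infinitely many $n$ for which every $K_be^{s\eta_b}$ is $O(|\Psi(n)|)$.
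\end{lemma}
\begin{proof}
Consider the ratio $K_be^{s\eta_b}/K_{b'}e^{s\eta_{b'}}$. If $\eta_b-\eta_{b'}=O(1)$, its order of magnitude does not depend on $s$. If $\eta_b-\eta_{b'}\to+\infty$, then either it tends to $0$ for all $s$, or it tends to $\infty$ for all large $s$. So the blocks are totally preordered by their size for large $s$. Take a maximal one. For the last assertion, take $n$ at which its profile is nonzero.
\end{proof}

In the next lemma, all index sets are finite and independent of $m$, and $y,y_l\in[0,1)$ are constant. The other data may depend on $m$.

\begin{lemma}\label{LemBlock}
\begin{enumerate}
\item Let the $E_y(s)$, not all zero, be linear combinations of functions $s^pe^{\xi_ls}$ with $p\in\Z_{\ge0}$ and real $\xi_l=O(1)$. Then $\sum_ye(-ny)E_y(s)$ is a block of some scale $(K,0)$, and $E_y$ and all its derivatives are $O(K)$ at each real $s$.
\item Suppose that $d_l\ne0$, that $\eta\to\infty$, that $\eta_l=\eta+O(1)$, and that
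\begin{equation}\label{spacing}
|\eta_l^2-\eta_{l'}^2|\gg1\qquad\text{whenever $l\ne l'$ and $y_l=y_{l'}$.}
\end{equation}
Then $\sum_ld_le(-ny_l)\psi_k(s\eta_l)$ is a block with profile in $\calE$, and its scale $(K,\eta)$ satisfies $\log K=\log\max_l|d_l|+O(\log\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given bounded nodes $\xi_1,\xi_2,\dots$, possibly repeated, let $e_i(s)$ be the divided difference of $\xi\mapsto e^{\xi s}$ at the first $i$ nodes. The $e_i$ converge, with all derivatives, to the divided differences at the limiting nodes. These limits are exponential polynomials. They are linearly independent, since the $i$th vanishes to order exactly $i-1$ at $s=0$.

For (1), repeat each node often enough that every $E_y$ is a combination of the $e_i$. Let $K$ be the largest modulus of a coefficient. After division by $K$, the sum tends to a nonzero element of $\calE$, and the bounds on $E_y$ are clear.

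For (2), use for each $y$ the nodes $\eta_l-\eta$ with $y_l=y$. The function $\xi\mapsto e^{-s\eta}\psi_k(s(\eta+\xi))$ tends to $e^{\xi s}$ locally uniformly on $\C$, so its divided differences have the same limits as above. Use Newton's interpolation formula to rewrite the sum in terms of them, and define $K$ as before. This change of basis is independent of $s$ and has bounded entries. Its inverse has entries $O(\eta^C)$, because by \eqref{spacing} the nodes are $\gg1/\eta$ apart.
\end{proof}

Thus any finite sum of terms $d_le(-ny_l)\psi_k(s\eta_l)$ with $\eta_l\to\infty$ which satisfies \eqref{spacing} splits into separated blocks, on grouping the $\eta_l$ whose differences are bounded.

\subsection{Proof of Proposition \ref{PropPoles}}
We proceed in five steps.

\smallskip\noindent\emph{Step 1: first bounds.}
Write $f_m=\sum_ic_iF_{\rho_i,j_i}$ with distinct $(\rho_i,j_i)\in\calI$ and $c_i\ne0$. If $F_{\infty,0}=1$, discard this term, as it does not affect \eqref{duality}. By sparsity, we may regard the number of terms and the $\rho_i$ as constant, and each $j_i$ is constant or tends to infinity. We claim that
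\begin{equation}\label{apriori}
\lim\frac{\log|c_i|+B\sqrt{|j_i|}}{\sqrt m}<\infty\qquad\text{for every $i$ and every $B>0$.}
\end{equation}

Choose $\delta$ so that every class of cusps contains a point $y$ with $r_y>2\delta$. In $n^{-\theta}c(f_m,n)$, expand the terms with $j_i\to\infty$ by Lemma \ref{LemPole}. We obtain terms $d_le(-ny_l)\psi_k(s\eta_l)$ indexed by pairs $l=(i,y)$, where
\[
y_l=y,\qquad\eta_l=4\pi\sqrt{j_ir_y},\qquad d_l=f_m[y,j_ir_y],\qquad|d_l|\asymp|c_i|j_i^{1/4-k/2}.
\]
They satisfy \eqref{spacing}, so they form separated blocks. By Lemma \ref{LemFinite}, the terms with $j_i$ constant form one more block, with $\eta=0$ and $K$ the largest of their $|c_i|$. The error term for the index $i$ is $o(K_be^{s\eta_b})$, where $b$ is the block containing a pair $(i,y)$ with $r_y>2\delta$. By Lemma \ref{LemDom}, there are arbitrarily large $n$ for which every $K_be^{s\eta_b}$ is $O(|c(f_m,n)|)$. But $|c(f_m,n)|=|c(g_n,m)|\le e^{O(\sqrt m)}$ by Lemma \ref{LemCircle}. Taking such an $n$ large in terms of $B$ proves \eqref{apriori}.

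Call $i$ \emph{active} if $j_i/m$ has a finite positive limit and $m^{-1/2}\log|c_i|$ has a finite limit. For inactive $i$, the limit in \eqref{apriori} is independent of $B$. This is clear if $j_i/m\to0$. Otherwise the limit is always $-\infty$, since if it were finite for some $B$, then \eqref{apriori} for $B+1$ would make $i$ active. Now apply Lemma \ref{LemPole} with $\delta=1$. There is a $C$, independent of $n$, such that for large $n$ the inactive terms contribute $O(e^{C\sqrt m})$ to $c(f_m,n)$ and the active terms contribute $O(e^{Cs\sqrt m})$.

All of this applies equally to $f_{m+h}$ for fixed $h$. Lemma \ref{LemGrowth}, applied to $g_n$ with the constant $H_0$ of $\Gamma'$, now shows that $T(g_n)/n$ is bounded. If no $f_{m+h}$ with $0\le h<H_0$ has an active term, it shows that $T(g_n)$ is bounded, and then the grid is degenerate by Lemma \ref{LemDeg}.

\smallskip\noindent\emph{Step 2: the basic identity.}
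Fix $\eps>0$, and put $S_n(x,t)=n^{-\theta}g_n[x,t]$ for $x\in[0,1)$ and $t>\eps n$. The poles of $g_n$ have order at most a constant times $n$. So $S_n(x,t)\neq0$ forces $x$ into a finite set $X$ which is independent of $n$. Let $h$ range over $0\le h<2|X|+H_0$. Choose $\delta$ so that $2\delta\lim j_i/m<\eps$ for all active terms of all the $f_{m+h}$. Apply Lemmas \ref{LemCircle} and \ref{LemPole} to \eqref{duality}, and divide by $n^\theta(m+h)^{\theta'}$. For large $n$ we get
\begin{equation}\label{basic}
L_h(n)+R_h(n)=O\big(e^{4\pi s\sqrt{3\eps m}}\big),
\end{equation}
where
\begin{align*}
L_h(n)&=\sum_ld_le(-ny_l)\psi_k(s\eta_l),\\
R_h(n)&=\sum_{x\in X}\sum_{t>\eps n}S_n(x,t)e(-(m+h)x)\psi_{k'}\big(4\pi\sqrt{(m+h)t}\big).
\end{align*}
Here $l=(i,y)$ runs over the active $i$ for $f_{m+h}$ and the corresponding $y$ with $r_y>\delta$, and now $d_l=(m+h)^{-\theta'}f_{m+h}[y,j_ir_y]$. Each term has a finite positive \emph{slope} $\lim\eta_l^2/(16\pi^2m)$ and a finite \emph{height} $\lim m^{-1/2}\log|d_l|$.

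\smallskip\noindent\emph{Step 3: the leading order.}
Let $u$ be the largest slope in any $L_h$, and suppose $u>3\eps$. We claim that there are $\phi_x\in\calE$, not all zero, such that for large $n$
\begin{equation}\label{top}
S_n(x,un)=\phi_x(n),\qquad S_n(x,t)=0\quad\text{for }t>un .
\end{equation}
About the terms of $L_h$, the proof uses only \eqref{spacing} and the existence of finite heights and finite positive slopes.

Split each $L_h$ into separated blocks, and let $(K,\eta)$ be dominant among all these blocks. For large $n$ we have $L_h(n)=Ke^{s\eta}(\phi^{(h)}(n)+o(1))$, where the $\phi^{(h)}\in\calE$ are not all zero. Since the heights are finite, $\eta\sim4\pi\sqrt{um}$, and $\log K/(4\pi\sqrt m)$ has a finite limit $\kappa$. For large $n$, the error in \eqref{basic} is therefore $o(Ke^{s\eta})$.

Let $t_n$ be the largest $t$ with some $S_n(x,t)\ne0$, if there is one, and let $\chi(x)=\lim e(-mx)$. Then
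\begin{equation}\label{Rtop}
R_h(n)=e^{4\pi\sqrt{mt_n}}\Big(\sum_xS_n(x,t_n)\chi(x)e(-hx)+o(1)\Big),
\end{equation}
and by \eqref{vander} the sum is nonzero for some $h$. Hence on a set of $n$ with bounded gaps, $t_n$ exists and
\begin{equation}\label{match}
Ke^{s\eta}\asymp e^{4\pi\sqrt{mt_n}},\qquad\text{so that}\qquad t_n=(\kappa+\sqrt{un})^2 .
\end{equation}
By \eqref{bracket}, the $t_n$ lie in a union of $|X|$ arithmetic progressions. By the pigeonhole principle, there are $d\geq1$ and a lattice in $\R$ containing
\[
t_{n+d}-t_n=ud+2\kappa\sqrt u\,(\sqrt{n+d}-\sqrt n)
\]
for infinitely many $n$. A convergent sequence in a lattice is eventually constant, so $\kappa=0$.

Using \eqref{match} for two values of $n$, we now find $K\asymp1$ and $\eta=4\pi\sqrt{um}+O(1)$. After multiplying the $\phi^{(h)}$ by a fixed function $ce^{\xi s}$, we may take $K=1$ and $\eta=4\pi\sqrt{um}$. For \emph{all} large $n$, equations \eqref{basic} and \eqref{Rtop} then give $S_n(x,t)=0$ for $t>un$, and
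\[
\sum_xS_n(x,un)\chi(x)e(-hx)=-\phi^{(h)}(n).
\]
Solving this Vandermonde system proves \eqref{top}.

\smallskip\noindent\emph{Step 4: all orders.}
Write $\phi_x(n)=\sum_{y,\xi}e(-ny)P_{x,y,\xi}(s)e^{\xi s}$. We show that only $\xi=0$ and constant polynomials occur. Call a sequence \emph{negligible} if it is $O(m^{-N})$ for every $N$.

Fix $h$, and put $\eta^{(h)}=4\pi\sqrt{u(m+h)}$ and $Q_{y,\xi}=\sum_xe(-(m+h)x)P_{x,y,\xi}$. For real $s>0$ define
\[
U_y(s)=\sum_{l}d_l\psi_k(s\eta_l),\qquad V_y(s)=\sum_\xi Q_{y,\xi}(s)e^{\xi s}\psi_{k'}(s\eta^{(h)}),
\]
where $l$ runs over the terms of $L_h$ with $y_l=y$ and $\eta_l=\eta^{(h)}+O(1)$. By Step 3 the block containing these terms has $K_b=O(1)$, so these $d_l$ are $O(m^C)$.

Fix $N$. Truncating the asymptotic series \eqref{bessel} far enough out gives
\[
e^{-s\eta^{(h)}}(U_y(s)+V_y(s))=s^{-N'}E_y(s)+O(m^{-N}),
\]
and likewise for derivatives in $s$, where the $E_y$ have the form in Lemma \ref{LemBlock}(1). If they are not all zero, then $e^{s\eta^{(h)}}s^{-N'}\sum_ye(-ny)E_y(s)$ is a block of some scale $(K_0,\eta^{(h)})$. It is separated from the remaining blocks of $L_h$. The terms of $R_h$ with $t<un$ are exponentially smaller than $e^{s\eta^{(h)}}$. So by \eqref{basic}, the sum of all these blocks is $O(m^{-N}e^{s\eta^{(h)}})$ for large $n$. Lemma \ref{LemDom} gives $K_0=O(m^{-N})$. By Lemma \ref{LemBlock}(1), it follows that $e^{-s\eta^{(h)}}(U_y+V_y)$ and all its derivatives are negligible at \emph{every} real $s>0$.

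Now fix $y$. By \eqref{bessel}, $U_y$ is annihilated by the product of commuting operators
\[
\calP=\prod_l\big(\partial_s^2-\mu_ks^{-2}-\eta_l^2\big).
\]
Its coefficients grow polynomially in $m$, so $e^{-s\eta^{(h)}}\calP V_y$ is negligible for each $s>0$. Replace $\psi_{k'}$ by its asymptotic series in the term of $V_y$ indexed by $\xi$. This gives a formal expression
\[
e^{\omega s}w(s),\qquad\omega=\eta^{(h)}+\xi,\qquad w=Q_{y,\xi}(s)\Big(1-\frac{\mu_{k'}}{2\eta^{(h)}s}+\cdots\Big).
\]
Write $\calP(e^{\omega s}w)=e^{\omega s}\sum_{p\le p_0}v_{\xi,p}s^p$. Then $v_{\xi,p}=O(m^{C+p/2})$, and for every $N$ and $s>0$,
\[
\sum_\xi\sum_{p\ge-N}v_{\xi,p}s^pe^{\xi s}=O(m^{C-N/2}),
\]
with $C$ independent of $p$ and $N$. The functions $s^pe^{\xi s}$ are linearly independent and do not depend on $m$. So every $v_{\xi,p}$ is negligible.

Let $\calK$ be the ring of sequences of polynomial growth modulo negligible ones. Because we work along an ultrafilter, $\calK$ is a field; it is Robinson's asymptotic field \cite{LR}. We have shown that $\calP(e^{\omega s}w)=0$ in $e^{\omega s}\calK((1/s))$. The factor of $\calP$ indexed by $l$ acts by
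\[
w\longmapsto w''+2\omega w'+(\omega^2-\eta_l^2-\mu_ks^{-2})w .
\]
Looking at leading terms, we see that it is injective unless $\omega^2=\eta_l^2$ in $\calK$. By \eqref{spacing}, this equality holds for at most one $l$.

Suppose $Q_{y,\xi}\ne0$ in $\calK[s]$. Then there is exactly one such $l$, and $w''+2\omega w'=\mu_ks^{-2}w$. If $w=w_0s^p+w_1s^{p-1}+\cdots$ with $w_0\ne0$, the first two coefficients give $p=0$ and $2\omega w_1=-\mu_kw_0$. Therefore, in $\calK$,
\begin{equation}\label{formal}
\deg Q_{y,\xi}=0,\qquad\mu_{k'}\,\omega=\mu_k\,\eta^{(h)},\qquad(\eta^{(h)}+\xi)^2=\eta_l^2 .
\end{equation}

Now take any $(y,\xi)$ for which some $P_{x,y,\xi}$ is nonzero, and let $p$ be the largest degree of these polynomials. By \eqref{vander}, the coefficient of $s^p$ in $Q_{y,\xi}$ has a nonzero limit for at least two values $h\ne h'$. So \eqref{formal} holds for both. In particular $y=y_l$ is a cusp of $\Gamma$. The first relation gives $p=0$. The second gives $\mu_k=\mu_{k'}$, that is, $k'\in\{k,2-k\}$. The third shows that
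\[
16\pi^2u(h-h')+2\xi(\eta^{(h)}-\eta^{(h')})
\]
is at negligible distance from $16\pi^2r_y\Z$. Since $|\eta^{(h)}-\eta^{(h')}|\asymp m^{-1/2}$, we conclude that $u(h-h')\in r_y\Z$ and $\xi=0$. Thus for large $n$,
\begin{equation}\label{Sform}
S_n(x,un)=\sum_y\lambda(x,y,u)e(-ny),
\end{equation}
where the constants $\lambda(x,y,u)$ are not all zero, and $u/r_y\in\Q$ for each $y$ which occurs.

\smallskip\noindent\emph{Step 5: induction on the slope.}
By \eqref{Sform} and \eqref{bessel}, we may move the part $t=un$ of $R_h$ into $L_h$. It becomes a sum of terms with parameters $y$ and $\eta^{(h)}$ and coefficients $\sum_x\lambda(x,y,u)e(-(m+h)x)$. If $y_l=y$, then $(\eta^{(h)})^2-\eta_l^2$ lies in a fixed discrete set, because $u/r_y$ is rational. So after combining terms with equal parameters, \eqref{spacing} still holds. Terms of height $-\infty$ may be absorbed in the error of \eqref{basic}.

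If a term of slope $u$ remained, Step 3 would show that the new $R_h$ has a nonzero part with $t=un$ for some $n$, which is false. So every term of slope $u$ has disappeared. We are left with \eqref{basic} for the original terms of smaller slope, and we repeat Steps 3 to 5. After finitely many rounds all slopes are at most $3\eps$. Then \eqref{basic} and \eqref{Rtop} show that for large $n$ the remaining $S_n(x,t)$ vanish when $t>4\eps n$. Put $\lambda(x,y,u)=0$ when $u>4\eps$ is not a slope. We have proven \eqref{gpoles} for $u>4\eps$.

Take $h=0$ and $u>4\eps$. An inactive term with $j_ir_y=um$ has $m^{-1/2}\log|c_i|\to-\infty$, and an active term with $r_y\le\delta$ has $j_ir_y<\eps m$. So the disappearance of the term with parameters $y$ and $\eta^{(0)}$, or its absence, gives \eqref{fpoles} along the ultrafilter.

By \eqref{vander}, equation \eqref{gpoles} determines $\lambda$. Hence $\lambda$ depends neither on $\eps$ nor on the ultrafilter. So \eqref{fpoles} holds along every ultrafilter, and therefore in the ordinary sense. A degenerate grid has $\lambda=0$, since $T(g_n)$ is bounded. A nondegenerate grid has an active term by Step 1. For small $\eps$ this term gives a slope $u>4\eps$, and so $\lambda\ne0$. \qed

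\section{The classification}\label{SecClass}

We now turn $\lambda$ into a correspondence and complete the proofs.

\subsection{The symbol of a grid}
Extend $\lambda$ to all real $x$ and $y$ so that $\lambda(x,y,u)e(-mx-ny)$ has period $1$ in each. Define the \emph{symbol} of the grid to be the function on $\Omega$ given by
\[
\Lambda(\alpha(x,y,u))=\sqrt2\,i^{2-k}u^{-1/4}\lambda(x,y,u).
\]
It depends linearly on the grid. Write $\alpha=\alpha(x,y,u)$ and $(-n)^{\ell-1}=i^{2\ell-2}n^{\ell-1}$. By \eqref{inverse} and \eqref{slashq}, equations \eqref{gpoles} and \eqref{fpoles} become
\begin{align}
g_n[x,un]\,W^{k'}_{x,un}&=(-n)^{\ell-1}\sum_{y\bmod1}\Lambda(\alpha)\,q^{-n}|_{k'}\alpha,\label{gsym}\\
f_m[y,um]\,W^k_{y,um}&=m^{\ell-1}\sum_{x\bmod1}\Lambda(\alpha)\,q^{-m}|_k\alpha^{-1}+o(m^{\theta'})W^k_{y,um}.\label{fsym}
\end{align}

\begin{proposition}\label{PropSymbol}
The symbol of a sparse grid extends uniquely to an element of $\T$. If it is nonzero, then $\ell\in\Z$.
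\end{proposition}
\begin{proof}
Slash \eqref{gsym} by $\gamma'\in\Gamma'$, and \eqref{fsym} by $\gamma\in\Gamma$. By modularity, the left sides become $\nu'(\gamma')$ and $\nu(\gamma)$ times other singular terms of the same forms. By \eqref{vander}, a trigonometric polynomial in $n$ or $m$ which tends to zero has zero coefficients. Comparing coefficients therefore gives
\[
\Lambda(\alpha\gamma')=\Lambda(\alpha)\ov{\nu'(\gamma')}\qquad\text{and}\qquad\Lambda(\gamma\alpha)=\nu(\gamma)\Lambda(\alpha)
\]
whenever the arguments lie in $\Omega$. Every coset $\Gamma\alpha$ or $\alpha\Gamma'$ meets $\Omega$. So $\Lambda$ has a unique extension $\Lambda_R$ to $\GG$ obeying the first rule, and a unique extension $\Lambda_L$ obeying the second. Since $Z$ lies in both groups,
\begin{equation}\label{LR}
\Lambda_L=e(b\ell)\Lambda_R\quad\text{on }Z^b\Omega .
\end{equation}
Given $\alpha\in\GG$ and $\gamma'\in\Gamma'$, choose $\gamma\in\Gamma$ so that both $\gamma\alpha$ and $\gamma\alpha\gamma'$ move $\infty$. Then
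\begin{equation}\label{chain}
|\Lambda_L(\alpha\gamma')|=|\Lambda_L(\gamma\alpha\gamma')|=|\Lambda_R(\gamma\alpha\gamma')|=|\Lambda_R(\gamma\alpha)|=|\Lambda_L(\gamma\alpha)|=|\Lambda_L(\alpha)|.
\end{equation}
So the support $\Sigma$ of $\Lambda_L$ is a union of double cosets.

Next we show that $\Gamma\backslash\Sigma$ is finite. By Proposition \ref{PropPoles}, the coordinate $u$ is at most some $C$ on $\Sigma\cap\Omega$. Also, each coset in $\Sigma$ has a representative $\sigma_\rho\beta_{a,b}$ in which $a=r_y/u$ is rational. Fix $\alpha(x_1,y_1,u_1)\in\Gamma'$, and for each $\rho$ fix $\alpha(x_2,y_2,u_2)\in\Gamma\sigma_\rho$. For $N\in\Z$, the set $\Sigma$ contains
\[
\alpha(x_2+N,y_2,u_2)\,\beta_{a,b}\,\alpha(x_1,y_1,u_1).
\]
Choose $N$ so that $w=ay_1+b-x_2-N$ lies in $[1,2)$. Up to a power of $Z$, the product is then an element of $\Omega$ with last coordinate $au_1u_2/w^2$. Hence $a\le4C/(u_1u_2)$. It follows that
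\[
\alpha(x_2,y_2,u_2)\beta_{a,b}=\alpha\big((x_2-b)/a,\,y_2,\,u_2/a\big)\in\Sigma
\]
has its last coordinate bounded below. By Proposition \ref{PropPoles}, this leaves finitely many choices for $a$ and for $b$ modulo $a$. Since $a$ is rational, there are finitely many choices for $b$ modulo $1$, as required.

Suppose $\alpha\in\Sigma\cap\Omega$. We now know that $\Gamma'\cap\alpha^{-1}\Gamma\alpha$ has finite index in $\Gamma'$. So it contains the element $p_1$ of a parabolic one-parameter subgroup $(p_t)$ whose fixed point is neither $\infty$ nor $\alpha^{-1}\infty$. The lower left matrix entry of $\alpha p_t$ is a nonconstant linear function of $t$. Thus the path $\alpha p_t$ lies in $\Omega$ on one side of a single value of $t$, and in $Z^{\pm1}\Omega$ on the other. For $t\in\Z$ we have
\[
\Lambda_L(\alpha p_t)/\Lambda_R(\alpha p_t)=\zeta^t,\qquad\text{where }\zeta=\nu(\alpha p_1\alpha^{-1})\nu'(p_1).
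\]
By \eqref{LR}, $\zeta^t=1$ for all large $t$ of one sign, and $\zeta^t=e(\pm\ell)$ for all large $t$ of the other. So $\zeta=1$ and $\ell\in\Z$. Now $\Lambda_L=\Lambda_R$ on every $Z^b\Omega$. Repeating \eqref{chain} while keeping track of the multipliers gives $\Lambda_L(\alpha\gamma')=\Lambda_L(\alpha)\ov{\nu'(\gamma')}$, so $\Lambda_L\in\T$.
\end{proof}

\begin{lemma}\label{LemSymbol}
The grid attached to $\Lambda\in\T_{k,k'}$ has symbol $\Lambda$.
\end{lemma}
\begin{proof}
Apart from terms with bounded $t$, the singular terms of $G_n$ are the functions $\nu(\gamma)q^{-n}|_{2-k}\gamma$. So those of $G_n|\Lambda$ are the sums $\sum_{y\bmod1}\Lambda(\alpha)q^{-n}|_{2-k}\alpha$. Bol's identity and the equation $Dq^{-n}=-nq^{-n}$ now give \eqref{gsym}.
\end{proof}

\subsection{Proof of the main theorem}
In view of Lemma \ref{LemSymbol}, the second part of Theorem \ref{ThmMain} takes the following form.

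\begin{theorem}[Theorem \ref{ThmMain}(2)]
The symbol is an isomorphism from the space of sparse grids modulo degenerate grids onto $\T_{k,k'}$.
\end{theorem}
\begin{proof}
The map is injective by Proposition \ref{PropPoles}, and its image contains $\T_{k,k'}$ by Lemma \ref{LemSymbol}. Suppose a sparse grid has symbol $\Lambda\ne0$. By Propositions \ref{PropPoles} and \ref{PropSymbol}, we have $\Lambda\in\T$, and either $k+k'=2$ or $k=k'\in\Z$. This proves the theorem unless $k=k'\le0$, in which case we must show that $\Lambda\in\T^0$.

In that case $(m^{1-k}f_m,\,D^{1-k}g_n)$ is a sparse grid of weights $k$ and $2-k$. By Bol's identity and \eqref{gsym}, its symbol is also $\Lambda$. The case already proven and Lemma \ref{LemDeg} give, for large $n$,
\begin{equation}\label{Dg}
D^{1-k}g_n=G_n|\Lambda-\sum_ic(f^{(i)},n)g^{(i)}
\end{equation}
with finitely many fixed forms $f^{(i)}\in M_k^!(\Gamma,\nu)$ and $g^{(i)}\in M^!_{2-k}(\Gamma',\nu')$. Let $\Phi\in S_{2-k}(\Gamma',\ov{\nu'})$. The pairing $\{g_n,\Phi\}$ depends only on the principal parts of $g_n$, which are determined by \eqref{Dg}. So by Lemma \ref{LemAdj} there is a fixed $f\in M_k^!(\Gamma,\nu)$ with
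\[
0=\{g_n,\Phi\}=(-n)^{k-1}c(\Phi|\Lambda^t,n)+c(f,n)\qquad\text{for all large }n .
\]
Since $\Phi|\Lambda^t$ is a cusp form, Lemmas \ref{LemCircle} and \ref{LemGrowth} show that $f$ has no poles. As $k\le0$, it is constant. Then $\Phi|\Lambda^t=0$ by Lemma \ref{LemFinite}.

By \eqref{Dg}, the $g_n$ have boundedly many polar terms. So $(g_n,f_m)$ is a sparse grid for the types in the opposite order. Comparing \eqref{gsym} for this grid with \eqref{fsym} shows that its symbol is $(-1)^{\ell-1}\Lambda^t$. The preceding argument now gives $S_{2-k}(\Gamma,\ov\nu)|\Lambda=0$. Hence $\Lambda\in\T^0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorWeights}]
A nondegenerate sparse grid gives a nonzero $\Lambda\in\T_{k,k'}$. This restricts the weights as stated, and we saw in Section \ref{SecConstr} that $\alpha^{-1}\Gamma\alpha$ is commensurable with $\Gamma'$ when $\Lambda(\alpha)\ne0$. For the types $(\Gamma,0,1)$ and $(\Gamma,2,1)$, the space $\T$ has a basis indexed by the double cosets of $\Gamma$ in its commensurator. Each is a finite union of cosets. So $\dim\T=\infty$ exactly when $\Gamma$ has infinite index in its commensurator. By Margulis's criterion \cite[Chapter IX]{Margulis}, this holds exactly when $\Gamma$ is arithmetic.
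\end{proof}

\begin{proof}[Proof of Corollary \ref{CorOps}]
For each $m>0$, write $c(LG,m)=\sum_{i\le R}c_i\,c_{\rho_i}(G,j_i)$ with $j_i>0$, and put $f_m=\sum_ic_iF_{\rho_i,j_i}$. By \eqref{candual}, $(f_m,LG_n)$ is a sparse grid. The $G_n$ with $n>0$ span a subspace of finite codimension, and $L$ has infinite rank, so the grid is nondegenerate. Now apply Theorem \ref{ThmMain}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKN} T. Asai, M. Kaneko, and H. Ninomiya, \emph{Zeros of certain modular functions and an application}, Comment. Math. Univ. St. Paul. \textbf{46} (1997), 93--101.
\bibitem{Bol} G. Bol, \emph{Invarianten linearer Differentialgleichungen}, Abh. Math. Sem. Univ. Hamburg \textbf{16} (1949), 1--28.
\bibitem{Borcherds} R. E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.
\bibitem{BOR} J. H. Bruinier, K. Ono, and R. C. Rhoades, \emph{Differential operators for harmonic weak Maass forms and the vanishing of Hecke eigenvalues}, Math. Ann. \textbf{342} (2008), 673--693.
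\bibitem{CC} B. Cho and Y. Choie, \emph{Zagier duality for harmonic weak Maass forms of integral weight}, arXiv:1002.1527.
\bibitem{CL} D. Choi and S. Lim, \emph{Structures for pairs of mock modular forms with the Zagier duality}, arXiv:1212.0370.
\bibitem{CJ} A. Clayton and P. Jenkins, \emph{The effect of the trace operator on the duality of modular grids in genus zero levels}, arXiv:2406.00173.
\bibitem{DLR} N. Diamantis, M. Lee, and L. Rolen, \emph{Analogues of the Bol operator for half-integral weight weakly holomorphic modular forms}, arXiv:2207.07057.
\bibitem{DJ} W. Duke and P. Jenkins, \emph{On the zeros and coefficients of certain weakly holomorphic modular forms}, Pure Appl. Math. Q. \textbf{4} (2008), 1327--1340.
\bibitem{FJS} J. S. Friedman, J. Jorgenson, and L. Smajlovi\'c, \emph{On a generating function of the basis of weakly holomorphic functions on an elliptic curve}, arXiv:2609.35382.
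\bibitem{Gannon} T. Gannon, \emph{The theory of vector-modular forms for the modular group}, arXiv:1310.4458.
\bibitem{GJM} M. Griffin, P. Jenkins, and G. Molnar, \emph{The arithmetic of modular grids}, arXiv:2012.14403.
\bibitem{GZ} B. H. Gross and D. B. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.
\bibitem{Lehner} J. Lehner, \emph{Discontinuous groups and automorphic functions}, Amer. Math. Soc., 1964.
\bibitem{LR} A. H. Lightstone and A. Robinson, \emph{Nonarchimedean fields and asymptotic expansions}, North-Holland, 1975.
\bibitem{Margulis} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{Watson} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge Univ. Press, 1944.
\bibitem{Zagier} D. Zagier, \emph{Traces of singular moduli}, Motives, polylogarithms and Hodge theory, Part I, Int. Press, 2002, 211--244.
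\bibitem{Zhang} Y. Zhang, \emph{Zagier duality and integrality for Fourier coefficients for weakly holomorphic modular forms}, arXiv:1308.1037.
\end{thebibliography}

\end{document}
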